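\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cp}{\mathbin{\square}}

\title{Determining a graph from its Kempe-recolouring graph\\ with one spare colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two proper $k$-colourings of a graph $G$ are adjacent in the Kempe-recolouring graph $\cK_k(G)$ if one Kempe swap turns the first into the second.
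Berthe \textit{et al.}\ proved that $\chi(G)+1$ colours are enough to determine $G$ from its single-vertex recolouring graph, and that $\chi(G)+2$ colours are enough for the Kempe-recolouring graph.
They asked whether $\chi(G)+1$ colours are enough in the second case as well.
We show that they are, which is best possible.
Neither the number of colours nor which of the two recolouring rules was used needs to be known.

We then find, for $k>\chi(G)$, all pairs $(H,\ell)$ with $\cK_\ell(H)\cong\cK_k(G)$, including those with $\ell=\chi(H)$.
The pair $(G,k)$ is the only one precisely when $G$ has no clique on $k-1$ vertices.

Finally, we show that for $k=\chi(G)+1$ the graph $G$ cannot in general be determined from the balls of bounded radius in $\cK_k(G)$.
Our proof uses the Laplacian spectrum instead.
\end{abstract}

\section{Introduction and main results}

\subsection{One spare colour}

All graphs in this paper are finite and simple, and have at least one vertex.
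By a \emph{$k$-colouring} we mean a proper vertex colouring with colours from $[k]=\{1,\ldots,k\}$, and $\chi(G)$ denotes the chromatic number of $G$.

Let $c$ be a $k$-colouring of $G$ and let $\sigma=(a\ b)$ be a transposition in the symmetric group $S_k$.
A \emph{$\sigma$-chain} of $c$ is the vertex set of a component of $G[c^{-1}(\{a,b\})]$.
\emph{Swapping} the chain means applying $\sigma$ to the colours of its vertices; this operation is a \emph{Kempe swap}.
For $k\ge\chi(G)$ we consider two graphs on the set of $k$-colourings of $G$.
In the \emph{recolouring graph} $\cC_k(G)$, a step along an edge changes the colour of one vertex.
In the \emph{Kempe-recolouring graph} $\cK_k(G)$, a step is a Kempe swap.

Asgarli, Krehbiel, Levinson and Russell~\cite{AKLR} asked whether $G$ can be recovered from its recolouring graphs, given as abstract graphs.
Hogan, Scott, Tamitegama and Tan~\cite{HSTT} proved that $\cC_k(G)$ determines $G$ when $k$ is known and exceeds $5|V(G)|^2$.
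Berthe, Brosse, Hearn, van den Heuvel, Hoppenot and Pierron then found the optimal number of colours for $\cC_k(G)$, and came within one colour of it for $\cK_k(G)$.

\begin{theorem}[Berthe \textit{et al.}~{\cite[Theorems 1.2 and 1.5]{BBH}}]\label{thm:known}
Let $G$ be a graph and let $k$ be an integer, whose value need not be known.
\begin{enumerate}
\item[(a)] If $k\ge\chi(G)+1$, then $\cC_k(G)$ determines $G$.
\item[(b)] If $k\ge\chi(G)+2$, then $\cK_k(G)$ determines $G$.
\end{enumerate}
\end{theorem}

\noindent
Part (a) was obtained independently by Asgarli, Krehbiel and Levinson~\cite{AKL}, and Hearn~\cite{Hearn} has since proved related results for partitions into independent sets.
Both parts fail for $k=\chi(G)$~\cite{BBH}.
The remaining case, that of $\cK_{\chi(G)+1}(G)$, is Question~1.6 of~\cite{BBH}.
Our main result settles it.

\begin{theorem}\label{thm:main}
If $k>\chi(G)$, then $\cK_k(G)$ determines both $G$ and $k$.
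That is, if also $\ell>\chi(H)$ and $\cK_k(G)\cong\cK_\ell(H)$, then $G\cong H$ and $k=\ell$.
\end{theorem}

\noindent
One does not even have to be told which recolouring rule was used.
This gives a single statement that strengthens both parts of Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:both}
Let $k>\chi(G)$ and $\ell>\chi(H)$.
If one of $\cC_k(G)$, $\cK_k(G)$ is isomorphic to one of $\cC_\ell(H)$, $\cK_\ell(H)$, then $G\cong H$ and $k=\ell$.
\end{theorem}

\subsection{Graphs with the same Kempe-recolouring graph}

For single-vertex recolouring, no assumption on the second graph is needed: if $k>\chi(G)$ and $\cC_k(G)\cong\cC_\ell(H)$, then $G\cong H$ and $k=\ell$~\cite[Theorem 1.1]{AKL}.
The corresponding statement for Kempe swaps is false, since the complete graphs $K_{k-1}$ and $K_k$ have the same $k$-Kempe-recolouring graph.
We can describe all the exceptions, using two operations.

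A \emph{cap} on a clique $K$ with $k-1$ vertices is a new vertex $x_K$ whose neighbourhood is $K$.
A \emph{$k$-capping} of $G$ is obtained by choosing a set of $(k-1)$-vertex cliques of $G$, possibly empty, and adding one cap on each.

For $k\ge\chi(H)$, the \emph{$k$-reduction} $H^*$ of $H$ is obtained in two steps.
First identify any two vertices that have the same colour in every $k$-colouring of $H$.
Then join two of the resulting vertices if and only if they have different colours in every $k$-colouring of $H$.

\begin{theorem}\label{thm:class}
Let $k>\chi(G)$ and $\ell\ge\chi(H)$.
Then $\cK_\ell(H)\cong\cK_k(G)$ if and only if $\ell=k$ and the $k$-reduction of $H$ is isomorphic to a $k$-capping of $G$.
\end{theorem}

\begin{corollary}\label{cor:unique}
Let $k>\chi(G)$, and consider, up to isomorphism, all graphs $H$ such that $\cK_\ell(H)\cong\cK_k(G)$ for some $\ell$.
If $G$ has no clique on $k-1$ vertices, then $G$ is the only such graph.
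Otherwise there are infinitely many, and $G$ is the unique one with the fewest vertices.
\end{corollary}

\subsection{Recovering the colours}

The proof of Theorem~\ref{thm:known}(b) uses two unused colours to place single-vertex recolourings in triangles.
This tells them apart from all other swaps, and $G$ is then read off from a ball of radius~$2$.
With one spare colour, no argument of this local kind can work.
Here a \emph{ball} of radius $r$ is the subgraph induced by the vertices within distance $r$ of a vertex, rooted at that vertex.

\begin{theorem}\label{thm:nonlocal}
For all $k\ge3$ and $r\ge1$ there are arbitrarily large families of pairwise non-isomorphic graphs $G$ with $\chi(G)=k-1$, such that the graphs $\cK_k(G)$ have the same number of vertices and all balls of radius $r$ in all of them are isomorphic.
\end{theorem}

\noindent
Our argument is therefore global.
Every edge of $\cK_k(G)$ swaps a $\sigma$-chain for a unique transposition $\sigma$, which we call the \emph{label} of the edge.
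The main step is to show that the abstract graph determines the labelled graph.
This step does not need a spare colour.

\begin{theorem}\label{thm:labels}
Let $k\ge\chi(G)$ and $\ell\ge\chi(H)$, and let $\cX$ and $\cY$ be components of $\cK_k(G)$ and $\cK_\ell(H)$, respectively.
If $\cX\cong\cY$, then $k=\ell$ and some isomorphism from $\cX$ to $\cY$ preserves the label of every edge.
\end{theorem}

\noindent
In particular, $\cK_k(G)$ determines $k$ even when $k=\chi(G)$.
This is not true of $\cC_k(G)$~\cite[Theorem 1.2]{AKL}.

The idea of the proof is as follows.
The colour of any one vertex of $H$ gives eigenfunctions of the Laplacian of $\cY$ with eigenvalue $\ell$.
On the other hand, an eigenfunction on $\cX$ that is not invariant under permuting the colours has eigenvalue at least $k$.
Comparing the two facts gives $k=\ell$, and the case of equality yields the labels.

\paragraph*{Organisation of the paper}
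Section~\ref{sec:labels} proves Theorem~\ref{thm:labels}.
In Section~\ref{sec:graph} we deduce Theorems~\ref{thm:main} and~\ref{thm:class} and Corollary~\ref{cor:unique}, and construct the examples for Theorem~\ref{thm:nonlocal}.
Section~\ref{sec:rules} proves Theorem~\ref{thm:both}.

\section{Recovering the colours --- proofs}\label{sec:labels}

\subsection{Functions on cubes and on permutations}

We use three known results.
The first is the inequality of Enflo~\cite{Enflo} for the hypercube $Q_m$ on $\{-1,1\}^m$.
We include the proof because we need the case of equality.

\begin{lemma}\label{lem:cube}
Every $g:\{-1,1\}^m\to\mathbb{R}$ satisfies
\[
\sum_{xy\in E(Q_m)}\bigl(g(x)-g(y)\bigr)^2\ \ge\ \frac12\sum_x\bigl(g(x)-g(-x)\bigr)^2 .
\]
If equality holds, then $g(x)+g(-x)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Write $g(x)=\sum_{I\subseteq[m]}\alpha_I\prod_{i\in I}x_i$.
The left side equals $2^{m+1}\sum_I|I|\alpha_I^2$, and the right side equals $2^{m+1}\sum_{|I|\text{ odd}}\alpha_I^2$.
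Equality forces $\alpha_I=0$ whenever $|I|\ge2$, and then $g(x)+g(-x)=2\alpha_\varnothing$.
\end{proof}

\noindent
By a \emph{coset} we always mean a set $T_{i,j}=\{\pi\in S_k\mid\pi(i)=j\}$.
A real function on $S_k$ is \emph{linear} if it is a linear combination of indicator functions of cosets.
Constant functions are linear.
Sums over $\sigma$ run over all transpositions in $S_k$.

\begin{theorem}[Diaconis and Shahshahani~\cite{DS}]\label{thm:DS}
Let $k\ge2$ and let $g:S_k\to\mathbb{R}$ satisfy $\sum_\pi g(\pi)=0$.
Then
\[
\frac12\sum_\sigma\sum_{\pi\in S_k}\bigl(g(\pi)-g(\sigma\pi)\bigr)^2\ \ge\ k\sum_{\pi\in S_k}g(\pi)^2,
\]
with equality only if $g$ is linear.
\end{theorem}

\noindent
This is the part that we need of their computation of the spectrum of the transposition Cayley graph.
Its Laplacian acts on the isotypic component of a partition $\lambda$ of $k$ as the scalar $\binom k2-\sum_{(i,j)\in\lambda}(j-i)$.
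The scalar is $0$ for $(k)$, is $k$ for $(k-1,1)$, and is larger otherwise.
The first two components together form the space of linear functions.

\begin{theorem}[Ellis, Friedgut and Pilpel~{\cite[Corollary 2]{EFP}}]\label{thm:EFP}
If the indicator function of $P\subseteq S_k$ is linear, then $P$ is a (possibly empty) disjoint union of cosets.
\end{theorem}

\noindent
The correction to~\cite{EFP} in~\cite{Filmus} concerns higher degrees and does not affect this statement.
The scheme of combining equality in an eigenvalue bound with Theorem~\ref{thm:EFP} is also taken from~\cite{EFP}, where it is applied to intersecting families.

We record some elementary facts for $k\ge3$.
The coset $T_{i,j}$ has $(k-1)!$ elements and determines the pair $(i,j)$, and $T_{i,j}\,\pi^{-1}=T_{\pi(i),j}$ for every $\pi\in S_k$.
Moreover,
\begin{equation}\label{eq:disjoint}
T_{i,j}\cap T_{i',j'}=\varnothing\quad\Longleftrightarrow\quad\text{exactly one of $i=i'$ and $j=j'$ holds.}
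\end{equation}
It follows that every partition of $S_k$ into cosets is a \emph{row} $\{T_{i,1},\ldots,T_{i,k}\}$ or a \emph{column} $\{T_{1,j},\ldots,T_{k,j}\}$.

\subsection{Coordinates}

An \emph{$\ell$-coordinate} of a graph $\cX$ is a map $f:V(\cX)\to[\ell]$ such that every vertex $c$ has, for each $a\in[\ell]\setminus\{f(c)\}$, exactly one neighbour $c'$ with $f(c')=a$.
This notion depends only on the abstract graph.
For every vertex $w$ of $H$, the map $d\mapsto d(w)$ is an $\ell$-coordinate of each component of $\cK_\ell(H)$.
Indeed, the only swap that gives $w$ the colour $a\ne d(w)$ is that of the $(d(w)\ a)$-chain containing $w$.

For the rest of this subsection, fix a component $\cX$ of $\cK_k(G)$ and a component $G_0$ of $G$.
An edge of $\cX$ is \emph{in $G_0$} if the chain that it swaps lies in $G_0$.
For $\pi\in S_k$, let $\pi c$ be obtained from $c$ by applying $\pi$ to the colours on $G_0$ only.

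Suppose that $c$ has exactly $m\ge0$ $\sigma$-chains in $G_0$.
Swapping any subset of them does not alter the collection of $\sigma$-chains.
The $2^m$ colourings so obtained induce a copy of $Q_m$, which we call a \emph{$\sigma$-cube}, and $\sigma c$ is the vertex opposite to $c$ in it.
For each $\sigma$, the $\sigma$-cubes partition $V(\cX)$, and their edges are exactly the edges in $G_0$ with label $\sigma$.
In particular $\sigma c\in V(\cX)$, so $S_k$ acts on $\cX$ by automorphisms.
A permutation $\pi$ sends an edge in $G_0$ with label $\sigma$ to an edge in $G_0$ with label $\pi\sigma\pi^{-1}$.

Call a coordinate $f$ of $\cX$ \emph{active on $G_0$} if it is non-constant on some orbit of this action.
Given $f$, we write
\[
P_a(c)=\{\pi\in S_k\mid f(\pi c)=a\}\qquad\text{and}\qquad p_a(c)=|P_a(c)|/k!\,.
\]
The \emph{$G_0$-label} of an edge is its label if the edge is in $G_0$, and the identity permutation otherwise.

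\begin{lemma}\label{lem:spectral}
Let $f$ be an $\ell$-coordinate of $\cX$ that is active on $G_0$.
Then $\ell\ge k$.
If $\ell=k$, then the following hold for all $a\in[k]$ and $c\in V(\cX)$.
\begin{enumerate}
\item[(a)] $\sum_{c'\in N(c)}\bigl(p_a(c)-p_a(c')\bigr)=k\,p_a(c)-1$.
\item[(b)] If $cc'$ is an edge with $G_0$-label $\tau$, then, as functions on $S_k$,
\[
\one_{P_a(c)}+\one_{P_a(c)\tau}-2p_a(c)=\one_{P_a(c')}+\one_{P_a(c')\tau}-2p_a(c').
\]
\item[(c)] $P_a(c)$ is a disjoint union of cosets.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is active, $k\ge2$.
Let $L$ be the Laplacian of $\cX$, given by $(Lg)(c)=\sum_{c'\in N(c)}(g(c)-g(c'))$, and let $F_a$ be the indicator function of $f^{-1}(a)$.
Then $(LF_a)(c)$ equals $\ell-1$ if $f(c)=a$, and $-1$ otherwise.
So $LF_a=\ell F_a-1$.
As $p_a(c)=\frac1{k!}\sum_\pi F_a(\pi c)$ and $L$ commutes with automorphisms, we also have $Lp_a=\ell p_a-1$.
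This gives (a).

The function $g_a=F_a-p_a$ satisfies $Lg_a=\ell g_a$ and
\begin{equation}\label{eq:orbit}
g_a(\pi c)=\one_{P_a(c)}(\pi)-p_a(c),
\end{equation}
so that $\sum_\pi g_a(\pi c)=0$ for every $c$.
We obtain
\begin{align}
\ell\sum_c g_a(c)^2=\sum_{cc'\in E(\cX)}\bigl(g_a(c)-g_a(c')\bigr)^2
&\ge\sum_{cc'\text{ in }G_0}\bigl(g_a(c)-g_a(c')\bigr)^2\label{eq:one}\\
&\ge\frac12\sum_\sigma\sum_c\bigl(g_a(c)-g_a(\sigma c)\bigr)^2\label{eq:two}\\
&\ge k\sum_c g_a(c)^2.\label{eq:three}
\end{align}
For \eqref{eq:two}, apply Lemma~\ref{lem:cube} to every $\sigma$-cube, for every $\sigma$.
For \eqref{eq:three}, apply Theorem~\ref{thm:DS} to $\pi\mapsto g_a(\pi c)$, sum over all $c\in V(\cX)$, and divide by $k!$.
Since $f$ is active, some $g_a$ is not identically zero.
Hence $\ell\ge k$.

If $\ell=k$, then for every $a$ all the inequalities used are equalities.
Let $cc'$ be an edge with $G_0$-label $\tau$.
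We claim that
\[
g_a(\pi c)+g_a(\pi\tau c)=g_a(\pi c')+g_a(\pi\tau c')\qquad\text{for all }\pi\in S_k.
\]
If $cc'$ is not in $G_0$, then neither is the edge between $\pi c$ and $\pi c'$, and the claim follows from equality in \eqref{eq:one}.
Otherwise $\pi c$ and $\pi c'$ lie in a common $\pi\tau\pi^{-1}$-cube, where their opposite vertices are $\pi\tau c$ and $\pi\tau c'$.
The claim then follows from equality in \eqref{eq:two}.
By \eqref{eq:orbit} and $\tau=\tau^{-1}$, the claim is (b).

Finally, equality in \eqref{eq:three} shows that the function \eqref{eq:orbit} of $\pi$ is linear.
Theorem~\ref{thm:EFP} gives (c).
\end{proof}

\noindent
We next show that each $P_a(c)$ is a single coset, and that there are only two kinds of active $k$-coordinates.

\begin{lemma}\label{lem:types}
Let $k\ge3$ and let $f$ be a $k$-coordinate of $\cX$ that is active on $G_0$.
Then $f$ takes all $k$ values on every orbit, and $f$ changes only along edges in $G_0$.
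Moreover, $f$ has one of the following two types.
\begin{enumerate}
\item[(R)] There is $\theta\in S_k$ such that, with $h=\theta\circ f$, we have $P_a(c)=T_{h(c),\theta(a)}$ for all $a$ and $c$.
For every edge $cc'$ with $G_0$-label $\tau$ we have $h(c')\in\{h(c),\tau(h(c))\}$.
\item[(C)] There are $j\in[k]$ and permutations $\rho_c\in S_k$ such that $P_a(c)=T_{\rho_c(a),j}$ for all $a$ and $c$.
They satisfy $f(c)=\rho_c^{-1}(j)$ and $\rho_{\pi c}=\pi\rho_c$ for all $\pi\in S_k$.
For every edge $cc'$ with $G_0$-label $\tau$ we have $\rho_{c'}\in\{\rho_c,\tau\rho_c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$ is non-constant on the orbit of $c$, and let $cc'$ be an edge with $G_0$-label $\tau$.
We first show that $p_a(c)=p_a(c')$ for all $a$.
If not, then $p_a(c)>p_a(c')$ for some $a$, because both families sum to~$1$.
Put $R=S_k\setminus P_a(c)$ and $R'=P_a(c')$, and note that $R\ne\varnothing$.
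Lemma~\ref{lem:spectral}(b) gives
\[
\one_R+\one_{R\tau}+\one_{R'}+\one_{R'\tau}=2-2\bigl(p_a(c)-p_a(c')\bigr).
\]
The right side is a constant less than $2$, while the left side is integer-valued and somewhere positive.
So both sides equal $1$, and the sets $R$, $R\tau$, $R'$, $R'\tau$ partition $S_k$.

By Lemma~\ref{lem:spectral}(c), we can split $R=\bigcup_{b\ne a}P_b(c)$ and $R'$ into cosets.
These cosets and their right translates by $\tau$ form a partition of $S_k$, whose members are permuted by $\tau$ with none fixed.
Recall that $T_{i,j}\tau=T_{\tau(i),j}$.
If $\tau$ maps a row to itself, then it fixes all its members.
Also, $\tau$ fixes a member of every column, since $k\ge3$ means that $\tau(i)=i$ for some $i$.
This is a contradiction.

Thus $p_a(c')=p_a(c)$ for every $a$ and every neighbour $c'$ of $c$.
By Lemma~\ref{lem:spectral}(a), all these numbers equal $1/k$.
In particular, $f$ is non-constant on the orbit of each neighbour of $c$.
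As $\cX$ is connected, it follows that $p_a\equiv1/k$ on $\cX$.
So $f$ takes all values on every orbit, and every $P_a(c)$ is a single coset.

Now let $cc'$ be any edge, with $G_0$-label $\tau$.
Write $P_a(c)=T_{i,j}$ and $P_a(c')=T_{i',j'}$, and put $I=\{i,\tau(i)\}$ and $I'=\{i',\tau(i')\}$.
By Lemma~\ref{lem:spectral}(b),
\[
\{\pi\mid\pi^{-1}(j)\in I\}=\{\pi\mid\pi^{-1}(j')\in I'\}.
\]
Counting gives $|I|=|I'|$.
The sets $I$ and $[k]\setminus I'$ are non-empty and their sizes add up to $k\ge3$, so there are distinct $s\in I$ and $t\in[k]\setminus I'$.
If $j\ne j'$, then a permutation with $\pi(s)=j$ and $\pi(t)=j'$ belongs to the left side only.
Hence $j=j'$, and then $I=I'$.
We may therefore write $P_a(c)=T_{i_a(c),j_a}$, where $j_a$ does not depend on $c$ and
\begin{equation}\label{eq:step}
i_a(c')\in\{i_a(c),\tau(i_a(c))\}.
\end{equation}
The value $f(c)$ is the unique $a$ for which $P_a(c)$ contains the identity, that is, for which $i_a(c)=j_a$.
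So $f$ does not change along edges outside $G_0$.

For each $c$, the cosets $P_1(c),\ldots,P_k(c)$ form a row or a column, and $j_1,\ldots,j_k$ decide which.
In the case of rows, let $\theta(a)=j_a$.
Then $i_a(c)$ does not depend on $a$, and so equals $\theta(f(c))$.
With \eqref{eq:step}, this gives (R).

In the case of columns, all $j_a$ have the same value $j$, and $\rho_c(a)=i_a(c)$ defines a permutation with $\rho_c(f(c))=j$.
The identity $P_a(\pi c)=P_a(c)\pi^{-1}$ gives $\rho_{\pi c}=\pi\rho_c$.
By \eqref{eq:step}, the permutation $\rho_{c'}\rho_c^{-1}$ fixes every point that $\tau$ fixes, so it is the identity or $\tau$.
This gives (C).
\end{proof}

\noindent
Type (C) does occur: for $G=K_k$, let $f(c)$ be the vertex that has colour~$j$.

\subsection{Isomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $\varphi:\cX\to\cY$ be an isomorphism.
By symmetry we may assume $\ell\le k$, and the case $k=1$ is trivial.
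For $w\in V(H)$, the map $f_w(c)=\varphi(c)(w)$ is an $\ell$-coordinate of $\cX$.
For each component $G_0$ of $G$, some $f_w$ is active on $G_0$, because orbits have more than one element and $\varphi$ is injective.
Lemma~\ref{lem:spectral} now gives $\ell=k$.
If $k=2$ there is only one label, so assume $k\ge3$.

\medskip\noindent
\textbf{Reduction to connected graphs.}
Let $G_1,\ldots,G_q$ be the components of $G$.
Using symmetry again, assume that $H$ has at most $q$ components.
The graph $\cX$ is a Cartesian product $\cX_1\cp\cdots\cp\cX_q$, where $\cX_s$ is a component of $\cK_k(G_s)$, and $\cY$ decomposes in the same way.

Suppose that $f_w$ is active on $G_s$.
By Lemma~\ref{lem:types} and the connectivity of the factors, $f_w(c)$ depends only on the restriction of $c$ to $G_s$.
So $f_w$ is active on no other component.
If $ww'\in E(H)$, then $f_{w'}$ is also active on $G_s$, since it differs everywhere from $f_w$, which takes all values on every orbit.

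Hence for each $s$ there is a component $H_s$ of $H$ all of whose coordinates are active on $G_s$.
These components are distinct, so they are all the components of $H$.
The restriction of $\varphi(c)$ to $H_s$ depends only on the restriction of $c$ to $G_s$.
Thus $\varphi$ is a product of maps between corresponding factors, and each of these maps is an isomorphism because $\varphi$ is.
A product of label-preserving isomorphisms preserves labels, so it is enough to treat one factor.
From now on $G$ and $H$ are connected, and every $f_w$ is active on $G_0=G$.

\medskip\noindent
\textbf{Adjacent vertices.}
Let $ww'\in E(H)$.
Write $f=f_w$ and $f'=f_{w'}$, and use primes for all the data belonging to $f'$.
As $f$ and $f'$ differ everywhere,
\begin{equation}\label{eq:adjacent}
P_a(c)\cap P'_a(c)=\varnothing\qquad\text{for all $a$ and $c$.}
\end{equation}
Two swaps in $\varphi(c)$ will be useful.
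Swapping $w$ to a colour other than $f(c)$ and $f'(c)$ gives a neighbour $c_1$ of $c$ with $f(c_1)\ne f(c)$ and $f'(c_1)=f'(c)$.
Swapping the chain that contains both $w$ and $w'$ gives a neighbour $c_2$ with $f(c_2)=f'(c)$ and $f'(c_2)=f(c)$.

The coordinates $f$ and $f'$ have the same type.
Indeed, suppose that $f$ has type (R) and $f'$ has type (C), and fix $c$.
By \eqref{eq:disjoint} and \eqref{eq:adjacent}, every $a$ satisfies $\rho'_c(a)=h(c)$ or $\theta(a)=j'$.
Each of these equations has just one solution $a$, which contradicts $k\ge3$.

If both have type (R), then $\theta=\theta'$.
Otherwise $\theta(a)\ne\theta'(a)$ for some $a$, and \eqref{eq:disjoint} and \eqref{eq:adjacent} give $h(c)=h'(c)$ for all $c$.
Then $f'$ determines $f$, contrary to the existence of $c_1$.

If both have type (C), we claim that $j\ne j'$.
Suppose that $j=j'$, and let $\delta_c=(\rho'_c)^{-1}\rho_c$.
Then $\delta_c(f(c))=f'(c)$ for every $c$.
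Both $f$ and $f'$ change along $cc_2$, so both $\rho_c$ and $\rho'_c$ are multiplied on the left by the label of this edge, and $\delta_{c_2}=\delta_c$.
It follows that $\delta_c$ exchanges the two distinct values $f(c)$ and $f'(c)$.
Since $\delta_{\pi c}=\delta_c$ for all $\pi$, and $f(\pi c)$ takes every value, every point of $[k]$ lies in a $2$-cycle of $\delta_c$.
So $k$ is even and $\delta_c$ has sign $(-1)^{k/2}$, for every $c$.

Now let $\sigma$ be the label of $cc_1$.
As $f$ changes along this edge, we have $\rho_{c_1}=\sigma\rho_c$ and $\sigma(j)\ne j$.
As $f'$ does not change, we must have $\rho'_{c_1}=\rho'_c$.
So $\delta_{c_1}$ and $\delta_c$ have opposite signs, a contradiction.
Therefore $j\ne j'$, and \eqref{eq:disjoint} and \eqref{eq:adjacent} give $\rho_c=\rho'_c$ for all $c$.

\medskip\noindent
\textbf{Conclusion.}
Since $H$ is connected, all the $f_w$ have the same type.
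If this is (R), they share one permutation $\theta$.
Then $c\mapsto\theta\circ\varphi(c)$ is an isomorphism from $\cX$ to $\cY$.
By (R), it maps an edge with label $\sigma$ to an edge along which each colour is either kept or changed by $\sigma$.
So it preserves labels.

If the type is (C), the $f_w$ share the permutations $\rho_c$.
Let $d(w)$ be the index $j$ belonging to $f_w$, so that $\varphi(c)=\rho_c^{-1}\circ d$.
The map $c\mapsto\rho_c$ is injective because $\varphi$ is, and it is onto $S_k$ because $\rho_{\pi c}=\pi\rho_c$.
So each of $\cX$ and $\cY$ is a single orbit of $k!$ colourings.
If $cc'$ has label $\sigma$, then $\rho_{c'}=\sigma\rho_c=\rho_{\sigma c}$, and hence $c'=\sigma c$.
Thus all degrees in $\cX$, and therefore in $\cY$, are at most $\binom k2$.

No colouring in $\cX$ or $\cY$ is fixed by a transposition, so each has at least one $\sigma$-chain for every $\sigma$.
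By the degree bound it has exactly one, and swapping that chain applies $\sigma$ to the whole colouring.
So for any fixed $c_0\in V(\cX)$, the map $\pi\circ c_0\mapsto\pi\circ d$ is a label-preserving isomorphism.
\end{proof}

\section{Determining the graph --- proofs and examples}\label{sec:graph}

In~\cite{HSTT,BBH,AKL}, the edges of $G$ are detected as missing $4$-cycles in $\cC_k(G)$.
The same test works for Kempe swaps once the labels are available.
Two vertex sets \emph{touch} if they intersect or are joined by an edge.

\begin{lemma}\label{lem:square}
Let $d$ be a $k$-colouring of a graph and let $i,j\in[k-1]$ be distinct.
Let $d_A$ and $d_B$ be obtained from $d$ by swapping an $(i\ k)$-chain $A$ and a $(j\ k)$-chain $B$, respectively.
Then $A$ and $B$ do not touch if and only if some colouring $d'$ is joined to $d_A$ by an edge with label $(j\ k)$ and to $d_B$ by an edge with label $(i\ k)$.
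\end{lemma}

\begin{proof}
If $A$ and $B$ do not touch, each remains a chain after the other is swapped.
Swapping both gives $d'$.

Conversely, suppose that $d'$ exists.
A vertex $w\in A\cap B$ would have $d(w)=k$, $d_A(w)=i$ and $d_B(w)=j$.
This forces both $d'(w)=i$ and $d'(w)=j$, so $A$ and $B$ are disjoint.
Suppose that $w\in A$ is adjacent to $w'\in B$.
Then $d(w)\ne k$, as otherwise $w\in B$.
So $d_A(w)=k$ and $d_B(w)=i$, which gives $d'(w)\in\{j,k\}\cap\{i,k\}=\{k\}$.
In the same way $d'(w')=k$, although $d'$ is proper.
\end{proof}

\noindent
Let $G^+$ denote the $k$-capping of $G$ with a cap on every $(k-1)$-vertex clique of $G$.

\begin{lemma}\label{lem:hom}
Let $\cX$ be a component of $\cK_k(G)$ that contains a colouring with an unused colour.
If $\cX$ is isomorphic to a component of $\cK_\ell(H)$, then $\ell=k$ and there is a homomorphism from $H$ to $G^+$ whose image contains $V(G)$.
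\end{lemma}

\begin{proof}
By Theorem~\ref{thm:labels}, we have $\ell=k$ and can choose the isomorphism $\varphi$ to preserve labels.
As $\cX$ is closed under permuting colours, some $c\in V(\cX)$ does not use colour $k$.
Put $d=\varphi(c)$.

For $v\in V(G)$, let $c_v$ be obtained from $c$ by giving $v$ colour $k$, and let $A_v\subseteq V(H)$ be the chain swapped between $d$ and $\varphi(c_v)$.
For $i<k$, the edges at $c$ with label $(i\ k)$ are exactly the edges $cc_v$ with $c(v)=i$.
So the sets $A_v$ with $c(v)=i$ are exactly the $(i\ k)$-chains of $d$, each occurring once.
Applying Lemma~\ref{lem:square} in both $G$ and $H$ shows that, whenever $c(u)\ne c(v)$,
\begin{equation}\label{eq:touch}
uv\in E(G)\quad\Longleftrightarrow\quad A_u\text{ and }A_v\text{ touch.}
\end{equation}

We define $\psi:V(H)\to V(G^+)$ as follows.
If $d(w)\ne k$, then $w$ lies in exactly one set $A_v$, which has $c(v)=d(w)$, and we let $\psi(w)=v$.
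If $d(w)=k$, then $K(w)=\{v\mid w\in A_v\}$ contains exactly one vertex of each colour in $[k-1]$.
It is a clique by \eqref{eq:touch}, and we let $\psi(w)$ be its cap $x_{K(w)}$.

Let $ww'\in E(H)$.
If neither end has colour $k$, then $\psi(w)$ and $\psi(w')$ are adjacent by \eqref{eq:touch}.
If $d(w)=k$, then $w\in A_{\psi(w')}$, so $\psi(w')$ lies in $K(w)$ and is adjacent to $\psi(w)$.
Hence $\psi$ is a homomorphism.

It remains to deal with the set $M$ of vertices of $G$ outside the image of $\psi$.
Let $v\in M$.
Then $A_v$ has no vertex of colour $c(v)$, so $A_v=\{w_v\}$ for some $w_v$ with $d(w_v)=k$.
If $u$ is a neighbour of $v$ in $G$, then the $(c(u)\ k)$-chain $A_u$ touches $\{w_v\}$, and therefore contains $w_v$.
So the closed neighbourhood of $v$ in $G$ is $K(w_v)$, and $v$ lies in no other $(k-1)$-vertex clique of $G$.
It follows that $v$ and the cap $\psi(w_v)$ have the same closed neighbourhood in $G^+$.
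Exchanging them is an automorphism of $G^+$.

The caps $\psi(w_v)$ for $v\in M$ are distinct.
Indeed, if $K(w_v)=K(w_{v'})$ with $v\ne v'$, then $w_v\in A_{v'}$, so $A_v=A_{v'}=\{w_v\}$.
The colourings $\varphi(c_v)$ and $\varphi(c_{v'})$ then differ at one vertex and are adjacent.
But $c_v$ and $c_{v'}$ are not adjacent, since passing between them involves the three colours $c(v)$, $c(v')$ and $k$.

We can therefore exchange $v$ with $\psi(w_v)$ for all $v\in M$ at once.
Composing $\psi$ with this automorphism gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:hom} gives $k=\ell$ and a homomorphism $H\to G^+$ whose image contains $V(G)$.
So $|V(H)|\ge|V(G)|$, and by symmetry equality holds.
The homomorphism is then a bijection onto $V(G)$, so $H$ is isomorphic to a spanning subgraph of $G$.
By symmetry again, $G\cong H$.
\end{proof}

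\noindent
The same proof shows that $G$ and $k$ are already determined by any one component of $\cK_k(G)$ that contains a colouring with an unused colour.

\subsection{The case \texorpdfstring{$\ell=\chi(H)$}{l = chi(H)}}

We now allow the second graph to have no spare colour.
Parts (a) and (b) of the next lemma extend the examples at the end of~\cite[Section 3]{BBH}.

\begin{lemma}\label{lem:operations}
Let $k\ge2$ and let $G$ be a $k$-colourable graph.
\begin{enumerate}
\item[(a)] $\cK_k(G^*)\cong\cK_k(G)$.
\item[(b)] If $G'$ is obtained from $G$ by adding a cap, then $\cK_k(G')\cong\cK_k(G)$.
\item[(c)] Suppose that $k>\chi(G)$.
Then any two distinct vertices of $G^+$ have different colours in some $k$-colouring of $G^+$, and any two non-adjacent vertices have the same colour in some $k$-colouring of $G^+$.
In particular, $G^*=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quotient map $G\to G^*$ induces a bijection between the $k$-colourings of the two graphs.
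Given $c$ and $\sigma$, consider the proper colourings $c'\ne c$ with $c'(v)\in\{c(v),\sigma(c(v))\}$ for all $v$.
They are exactly the colourings obtained by swapping a non-empty set of $\sigma$-chains.
So the neighbours of $c$ along edges with label $\sigma$ are those $c'$ among them for which $\{v\mid c'(v)\ne c(v)\}$ is minimal under inclusion.
The bijection preserves this description.

(b) Every $k$-colouring of $G$ extends uniquely to the cap.
The cap has exactly one neighbour of each other colour, so it has degree~$1$ in every chain containing it.
Deleting it therefore gives a bijection between chains, and this bijection commutes with swapping.

(c) Colour $G$ without colour $k$, so that every cap receives colour $k$.
In this colouring all caps agree with each other and differ from all vertices of $G$.
Now recolour one vertex $v\in V(G)$ with $k$ and update the caps.
The vertices of colour $k$ are then $v$ and the caps $x_K$ with $v\notin K$.
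Thus $v$ differs from the rest of $G$ and agrees with each non-adjacent cap, and $x_K$ differs from $x_{K'}$ if $v\in K\setminus K'$.
Finally, two non-adjacent vertices of $G$ can both be recoloured with $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The condition is sufficient by Lemma~\ref{lem:operations}(a) and (b).

Conversely, suppose that $\cK_\ell(H)\cong\cK_k(G)$.
Lemma~\ref{lem:hom} gives $\ell=k$ and a homomorphism $\psi:H\to G^+$ whose image contains $V(G)$.
A $k$-colouring of $G^+$ is determined by its values on $V(G)$.
So $c\mapsto c\circ\psi$ is an injection from the $k$-colourings of $G^+$ to those of $H$.
Both sets have $|V(\cK_k(G))|$ elements, so every $k$-colouring of $H$ has the form $c\circ\psi$.

By Lemma~\ref{lem:operations}(c), two vertices $w,w'$ of $H$ therefore always have the same colour if and only if $\psi(w)=\psi(w')$.
They always have different colours if and only if $\psi(w)\psi(w')\in E(G^+)$.
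Hence $H^*$ is isomorphic to the subgraph of $G^+$ induced by the image of $\psi$, which is a $k$-capping of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $\cK_\ell(H)\cong\cK_k(G)$, so that $\ell=k$ and $H^*$ is isomorphic to a $k$-capping of $G$.
If $G$ has no clique on $k-1$ vertices, or if $|V(H)|\le|V(G)|$, then this capping has no caps.
In that case $H^*\cong G$, so $\chi(H)\le\chi(G)<k$, and Lemma~\ref{lem:operations}(c) gives $H=H^*\cong G$.
If $G$ does have a clique on $k-1$ vertices, then by Lemma~\ref{lem:operations}(b) we can add any number of caps on it without changing the Kempe-recolouring graph.
\end{proof}

\subsection{Balls of bounded radius do not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Let $B_m$ be the complete join of a clique $\{u_1,\ldots,u_{k-2}\}$ and an independent set $\{v_1,\ldots,v_m\}$.
It has chromatic number $k-1$, and for $k=3$ it is a star.
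Let $\tau=(k-1\ \,k)$.
Identify $V(Q_m)$ with $\{k-1,k\}^m$, and for $s\in V(Q_m)$ let $c_s$ be the colouring with $c_s(u_i)=i$ and $c_s(v_i)=s_i$.
The $\tau$-chains of $c_s$ are the $m$ sets $\{v_i\}$.
For any other transposition $\sigma$ there is exactly one $\sigma$-chain, since some $u_i$ has a colour moved by $\sigma$ and is adjacent to all other vertices.

Let $\Gamma$ be the Cayley graph on $S_k$ in which $\pi$ is adjacent to $\pi\sigma$ for each transposition $\sigma\ne\tau$.
By the above, $(\pi,s)\mapsto\pi\circ c_s$ is a covering map from $\Gamma\cp Q_m$ to $\cK_k(B_m)$; that is, it maps each neighbourhood bijectively onto the neighbourhood of the image.
Every colouring has exactly two preimages, of the form $(\pi,s)$ and $(\pi\tau,\tau\circ s)$.
These are at distance at least $m$.

Fix a large integer $t$, and consider the disjoint unions $G=B_m\cup B_{t-m}$ with $2r+2\le m\le t/2$.
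They are pairwise non-isomorphic.
For each of them, the product of the two covering maps is a four-to-one covering map
\[
\eta:\ \cZ=\Gamma\cp\Gamma\cp Q_t\ \longrightarrow\ \cK_k(G),
\]
under which distinct vertices with the same image are at distance at least $2r+2$.
So $\eta$ maps each ball of radius $r$ bijectively onto a ball of radius $r$.
Suppose that $x$ and $y$ lie in such a ball of $\cZ$ and have adjacent images.
Then $x$ has a neighbour $y'$ with $\eta(y')=\eta(y)$.
As $y'$ is within distance $2r+1$ of $y$, we have $y'=y$.
Hence $\eta$ restricts to an isomorphism on every ball of radius $r$.
The theorem follows, because $\cZ$ is vertex-transitive and does not depend on $m$.
\end{proof}

\section{Comparing the two rules --- proofs}\label{sec:rules}

Outside trivial cases, the two recolouring rules never produce the same graph.

\begin{proposition}\label{prop:rules}
Let $H$ be a graph with at least one edge and let $\ell\ge\max\{3,\chi(H)\}$.
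Then $\cK_\ell(H)$ is not isomorphic to $\cC_k(G)$ for any $G$ and $k$.
\end{proposition}

\begin{proof}
Suppose that $\varphi:\cK_\ell(H)\to\cC_k(G)$ is an isomorphism.
Through $\varphi$, each step along an edge of $\cK_\ell(H)$ recolours one vertex of $G$.
If two different steps from the same colouring recolour the same vertex, then they lie in a triangle.
In an induced $4$-cycle of $\cC_k(G)$, opposite colourings differ at exactly two vertices, so parallel steps perform the same recolouring.
For $\pi\in S_\ell$ write $\pi d=\pi\circ d$.
Applying these two remarks to the induced cube formed by swapping $\sigma$-chains of $d$ gives the following.
\begin{quote}
$(\star)$\quad The steps from $d$ with label $\sigma$ recolour distinct vertices of $G$, and $\varphi(\sigma d)$ is obtained from $\varphi(d)$ by performing all of these recolourings.
\end{quote}

Fix a colouring $d$ of $H$, and choose $\sigma$ and a $\sigma$-chain $A$ of $d$ with $|A|\ge2$.
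Say that swapping $A$ in $d$ recolours $v\in V(G)$ from $a$ to $b$.
Swapping $A$ in $\sigma d$ is a parallel edge of the same cube, so it also recolours $v$.
An edge that swaps a chain with at least two vertices lies in no triangle~\cite[Lemma 3.2]{BBH}.
Hence no other step from $d$ or from $\sigma d$ recolours $v$.

Choose $\tau$ and $\tau'$ so that $\sigma,\tau,\tau'$ are the three transpositions on some set of three colours.
By $(\star)$, the vertex $v$ has colour $a$ in $\varphi(\tau d)$, and colour $b$ in both $\varphi(\tau\sigma d)$ and $\varphi(\tau'\sigma d)$.
Now $\{\tau\sigma,\tau'\sigma\}=\{\sigma\tau,\tau'\tau\}$, as each set consists of the two $3$-cycles on these colours.
Applying $(\star)$ at $\tau d$, we find a step with label $\sigma$ and a step with label $\tau'$ that both recolour $v$ from $a$ to $b$.
So two distinct neighbours of $\tau d$ have the same image under $\varphi$, a contradiction.
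\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
If both graphs are Kempe-recolouring graphs, apply Theorem~\ref{thm:main}.
If $\cC_k(G)\cong\cC_\ell(H)$, then $G\cong H$ by Theorem~\ref{thm:known}(a), and comparing numbers of colourings gives $k=\ell$.
By symmetry, the only other case is $\cC_k(G)\cong\cK_\ell(H)$.
If $H$ had an edge, then $\ell>\chi(H)\ge2$, contrary to Proposition~\ref{prop:rules}.
So $H$ has no edges, hence $\cK_\ell(H)=\cC_\ell(H)$, and the previous case applies.
\end{proof}

\noindent
The proof of Theorem~\ref{thm:known} in~\cite{BBH} recovers $G$ in time polynomial in the size of the reconfiguration graph.
Our proof does not give such an algorithm for $k=\chi(G)+1$.
Also, when neither graph has a spare colour, Theorem~\ref{thm:labels} still applies but Theorem~\ref{thm:class} does not.

\begin{question}
(a) Can $G$ be computed from $\cK_{\chi(G)+1}(G)$ in time polynomial in the size of that graph?

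\noindent
(b) For which graphs $G$ is there no other graph $H$ with $\cK_{\chi(G)}(H)\cong\cK_{\chi(G)}(G)$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AKL}
S.~Asgarli, S.~Krehbiel and H.~W.~Levinson.
Coloring graphs as complete graph invariants.
arXiv:2504.20978, 2025.

\bibitem{AKLR}
S.~Asgarli, S.~Krehbiel, H.~W.~Levinson and H.~M.~Russell.
Counting subgraphs of coloring graphs.
arXiv preprint, 2024.

\bibitem{BBH}
G.~Berthe, C.~Brosse, B.~Hearn, J.~van den Heuvel, P.~Hoppenot and T.~Pierron.
Determining a graph from its reconfiguration graph.
arXiv:2504.19783, 2025.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani.
Generating a random permutation with random transpositions.
\emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{EFP}
D.~Ellis, E.~Friedgut and H.~Pilpel.
Intersecting families of permutations.
\emph{J. Amer. Math. Soc.} 24 (2011), 649--682.

\bibitem{Enflo}
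P.~Enflo.
On the nonexistence of uniform homeomorphisms between $L_p$-spaces.
\emph{Ark. Mat.} 8 (1969), 103--105.

\bibitem{Filmus}
Y.~Filmus.
A comment on \emph{Intersecting families of permutations}.
arXiv:1706.10146, 2017.

\bibitem{Hearn}
B.~Hearn.
Reconstructing a graph from its Bell colouring graph.
arXiv:2604.13005, 2026.

\bibitem{HSTT}
E.~Hogan, A.~Scott, Y.~Tamitegama and J.~Tan.
A note on graphs of $k$-colourings.
\emph{Electron. J. Combin.} 31(4) (2024), P4.48.

\end{thebibliography}

\end{document}
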